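\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rd}{{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Blow-up for dispersion of order less than one]{Collapse in Hartree and Hartree-Fock Theory with Dispersion of Order Less than One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that spherically symmetric solutions of the mass-critical Hartree and Hartree-Fock equations with kinetic energy $|p|^\alpha$ blow up in finite time whenever their energy is negative, for every $0<\alpha<1$ and every dimension $d\geq3$. The result holds in the energy space and comes with a bound on the lifespan in terms of conserved quantities. It extends to mass-supercritical interactions, among them all energy-subcritical ones if $\alpha\geq1/2$. Earlier virial arguments require $\alpha\geq1$. We localize the virial in phase space and, following Hainzl and Schlein, control the errors by the symmetry of the density and by the conserved square of the angular momentum.
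\end{abstract}

\maketitle

\section{Introduction}

A system of attracting quantum particles can collapse if, at short distances, the attraction grows at least as fast as the kinetic energy. The simplest model of this competition has the dispersion $|p|^\alpha$, where $p=-i\nabla$, and the pair potential $-\kappa|x-y|^{-\gamma}$ on $\bR^d$, where $\kappa>0$. For $d=3$ and $\alpha=\gamma=1$ it describes an ultra-relativistic star. Here we consider $\alpha<1$. Such dispersion relations arise from long-range hopping on lattices, and $\alpha=1/2$ is the law of gravity waves on deep water. Their distinctive feature is that the speed $\alpha|p|^{\alpha-1}$ \emph{decreases} with the momentum. Falling matter slows down, and it is not clear that a collapse is completed in finite time.

In the mean-field description, finitely many orbitals $\psi_1,\dots,\psi_J$ evolve by
\begin{equation}\label{eq:HF}
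i\partial_t\psi_j=|p|^\alpha\psi_j-\kappa(w*\rho)\psi_j+\theta\kappa\sum_{k=1}^J\big(w*\psi_j\overline{\psi}_k\big)\psi_k ,
\end{equation}
where $w(x)=|x|^{-\gamma}$ and $\rho=\sum_j|\psi_j|^2$. The value $\theta=1$ gives the Hartree-Fock equation. The value $\theta=0$ removes the exchange term and gives the Hartree equation, which for $J=1$ is the usual fractional Hartree equation. Fermionic orbitals are orthonormal, but we will not need this.

It is convenient to collect the orbitals in a column vector $\Psi$ and to write \eqref{eq:HF} with a Hermitian matrix potential,
\begin{equation}\label{eq:HF2}
i\partial_t\Psi_t=\big(|p|^\alpha-V_{\Psi_t}\big)\Psi_t,\qquad V_\Psi=\kappa\, w*\big(|\Psi|^2\mathbf 1-\theta\,\Psi\Psi^*\big).
\end{equation}
The particle number is $N=\|\Psi\|_2^2$. With $Q(x,y)=\sum_j\psi_j(x)\overline\psi_j(y)$, the energy is $\cE=K-U$, where
\[
K=\jb{\Psi,|p|^\alpha\Psi},\qquad U=\frac\kappa2\int\rd x\,\rd y\,\frac{\rho(x)\rho(y)-\theta|Q(x,y)|^2}{|x-y|^\gamma}.
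\]
The equation is mass-critical for $\gamma=\alpha$ and energy-critical for $\gamma=2\alpha$. We ask whether, for spherically symmetric data and $\gamma\geq\alpha$, negative energy forces blow-up in finite time.

For $\alpha=\gamma=1$ and $d=3$, Fr\"ohlich and Lenzmann \cite{FL1,FL2} answered this question for the Hartree equation. They combined the virial identity for $A=\frac12(x\cdot p+p\cdot x)$ with the positivity of an observable whose analogue in our setting is
\[
M=\sum_{i=1}^d x_i\,|p|^{2-\alpha}x_i .
\]
Hainzl and Schlein \cite{HS} included the exchange term. They asked for rotation invariance only of $Q$, not of each orbital, and estimated the exchange potentials $w*\psi_j\overline\psi_k$ through the radial density $\rho$. The errors caused by the angular dependence of the orbitals were bounded by the expectation of the squared angular momentum $L^2$, which the symmetry conserves. See \cite{HLLS} for extensions.

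For $1<\alpha<2$, the observable $M$ was applied to mass-critical Hartree equations in \cite{CHHO,CHKL}. Boulenger, Himmelsbach and Lenzmann \cite{BHL} developed a localized virial argument for power nonlinearities in the same range; for supercritical Hartree equations see \cite{GZ}. The mass-critical case left open in \cite{BHL} was recently settled by Nguyen and Dinh \cite{ND}. Park \cite{P} treated the one-dimensional half-wave equation ($\alpha=1$) near the ground state.

We know of no proof of finite-time blow-up for \eqref{eq:HF} with $\alpha<1$, and both virial methods meet an obstruction there. The commutator of $M$ with the potential has order $1-\alpha>0$, so it is no longer bounded by the particle number. A virial localized in space is an operator of order one. For $\alpha>1$ its expectation leads to an inequality $y'\geq cy^\alpha$, but for $\alpha<1$ it is not even defined on the energy space.

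We prove blow-up in finite time for
\begin{equation}\label{eq:range}
d\geq3,\qquad 0<\alpha<1,\qquad \alpha\leq\gamma<\min\Big\{2\alpha,\frac{\alpha}{1-\alpha}\Big\}.
\end{equation}
This contains the mass-critical case for all $\alpha<1$, and the entire range $\alpha\le\gamma<2\alpha$ for $\alpha\geq1/2$. The last bound has a mechanical meaning. A classical particle with Hamiltonian $|p|^\alpha-|x|^{-\gamma}$, falling radially at zero energy, has speed $\alpha|x|^{\gamma(1-\alpha)/\alpha}$. It reaches the origin in finite time exactly when $\gamma<\alpha/(1-\alpha)$.

Our proof keeps the scheme of \cite{HS}. We compare $A$ with a second observable, bound the direct and exchange potentials through the radial density, and pay for the angular variables with $L^2$. The new ingredient is the observable. We cut off the virial according to the \emph{travel time} $|x||p|^{1-\alpha}$ to the origin, rather than the distance $|x|$. The removed part is a truncated version of $M$ carrying the sign of $x\cdot p$. Its commutator with $|p|^\alpha$ is positive up to the $L^2$ error and has order one, although the energy only has order $\alpha$. It therefore controls the localized virial. To conclude, we let the cutoff shrink linearly in time, a device used by Liu \cite{Liu} for the spatial radius in the Zakharov system. Cutoffs whose defect dominates the localized virial appear in \cite{ND,Liu}, and phase-space observables with positive commutator are a classical tool of scattering theory \cite{SS}.

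\section{The blow-up theorem and its proof}

We assume \eqref{eq:range} throughout. Unless indicated otherwise, constants depend only on $d,\alpha,\gamma$. Scalar products are antilinear in the first argument. The operator $A$ generates the dilations $(e^{i\lambda A}\psi)(x)=e^{d\lambda/2}\psi(e^\lambda x)$, and we set
\[
\cD=\{\Psi\in H^1:\ A\Psi\in L^2\},\qquad \|\Psi\|_{\cD}=\|\Psi\|_{H^1}+\|A\Psi\|_2 .
\]
The local theory is standard; compare \cite{FL2,CHHO}. We indicate the proof because we need the space $\cD$.

\begin{theorem}[Local theory]\label{thm:loc}
For $\Psi\in H^{\gamma/2}(\bR^3;\mathbb C^J)$, equation \eqref{eq:HF2} has a unique maximal solution $\Psi_t\in C((-T_-,T_+);H^{\gamma/2})$ with $\Psi_0=\Psi$. The energy and all products $\jb{\psi_j,\psi_k}$ are conserved. The $H^{\gamma/2}$ norm diverges at a finite endpoint.

If $\Psi^{(k)}\to\Psi$ in $H^{\gamma/2}$ and $I\subset(-T_-,T_+)$ is compact, the corresponding solutions exist on $I$ for large $k$ and converge there to $\Psi_t$. If $\Psi\in\cD$, the solution is continuous in $\cD$ and $C^1$ in $L^2$ on all of $(-T_-,T_+)$.
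\end{theorem}

\begin{proof}
Let $T(f_1,f_2,f_3)=(w*f_1\overline f_2)f_3$. For each $i\in\{1,2,3\}$,
\begin{equation}\label{eq:tri}
\|T(f_1,f_2,f_3)\|_2\leq C\|f_i\|_2\prod_{j\neq i}\|f_j\|_{H^{\gamma/2}} .
\end{equation}
For $i=3$ this follows from the fractional Hardy inequality. For $i=1,2$ it follows from the Hardy-Littlewood-Sobolev inequality and $H^{\gamma/2}\subset L^{2d/(d-\gamma)}$.

The map $T$ commutes with translations, and with $e^{i\lambda A}$ up to the factor $e^{\gamma\lambda}$. Since $\gamma<2$, we have $\|f\|^2_{\dot H^{\gamma/2}}=c\int\rd z\,|z|^{-d-\gamma}\|f(\cdot+z)-f\|_2^2$. Applying \eqref{eq:tri} to differences gives
\[
\|T(f_1,f_2,f_3)\|_X\leq C\sum_i\|f_i\|_X\prod_{j\neq i}\|f_j\|_{H^{\gamma/2}}\qquad\text{for }X=H^{\gamma/2}\text{ and }X=\cD.
\]
The free evolution is a strongly continuous group on both spaces, because $Ae^{-it|p|^\alpha}=e^{-it|p|^\alpha}(A+\alpha t|p|^\alpha)$. The contraction principle and Gronwall's lemma now give everything except the conservation laws.

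The products $\jb{\psi_j,\psi_k}$ are constant because all orbitals solve the same linear equation, whose generator is a bounded self-adjoint perturbation of $|p|^\alpha$. By \eqref{eq:tri}, along any curve $\Phi_\lambda$ that is continuous in $H^1$ and $C^1$ in $L^2$,
\begin{equation}\label{eq:chain}
\frac{\rd}{\rd\lambda}\cE(\Phi_\lambda)=2\re\jb{(|p|^\alpha-V_{\Phi_\lambda})\Phi_\lambda,\partial_\lambda\Phi_\lambda}.
\end{equation}
Hence the energy is conserved for data in $\cD$, and by approximation for all data.
\end{proof}

We call $\Psi$ \emph{spherically symmetric} if for every $O\in SO(d)$ there is a unitary $J\times J$ matrix $S_O$ with $\Psi(Ox)=S_O\Psi(x)$. Radial functions have this property. For orthonormal orbitals it is equivalent to the condition $Q(Ox,Oy)=Q(x,y)$ of \cite{HS}. It implies that $\rho$ is radial. Let $L_{jk}=x_jp_k-x_kp_j$ and $L^2=\sum_{j<k}L_{jk}^2$, and put
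\[
\cL^2(\Psi)=\sum_{j<k}\|L_{jk}\Psi\|_2^2 .
\]
Our first lemma is the conservation law of \cite{HS} in the present notation.

\begin{lemma}\label{lm:L}
If $\Psi\in H^{\gamma/2}$ is spherically symmetric, then so is $\Psi_t$, and $\cL^2(\Psi_t)=\cL^2(\Psi)<\infty$ for all $t\in(-T_-,T_+)$.
\end{lemma}

\begin{proof}
Both $\Psi_t(O\,\cdot)$ and $S_O\Psi_t$ solve \eqref{eq:HF2} with the same data, so they coincide. The norm $\|\Psi_t(O\,\cdot)-\Psi_t\|_2=\|(S_O-1)\Psi_t\|_2$ is determined by the products $\jb{\psi_j,\psi_k}$, so it does not depend on $t$. Take for $O$ a rotation in the $(x_j,x_k)$ plane, divide by the angle and let the angle tend to zero. This shows that $\|L_{jk}\Psi_t\|_2$ is constant. It is finite because the orbitals span a finite-dimensional rotation-invariant space.
\end{proof}

Next we need a substitute for Newton's theorem that measures the smoothness of the potential along rays. By \eqref{eq:range} we can fix $\nu$ with
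\begin{equation}\label{eq:nu}
\frac{\gamma(1-\alpha)}{\alpha}<\nu<\min\{1,2-\gamma\}.
\end{equation}
In particular $\nu>1-\alpha$. We also fix real functions $\phi\in C_c^\infty((-1,1))$ with $\int\phi^2=1$, and $\widetilde\phi\in C_c^\infty((-2,2))$ with $\widetilde\phi=1$ on $[-1,1]$. A hat denotes the unitary Fourier transform in $s\in\bR$, and $\jb\xi=(1+\xi^2)^{1/2}$.

\begin{lemma}\label{lm:newton}
Let $\Psi\in H^{\gamma/2}$ be spherically symmetric. For $\sigma\in\bR$ and $\omega\in S^{d-1}$, put $W(s)=\widetilde\phi(s-\sigma)V_\Psi(e^s\omega)$. Then, in the operator norm of matrices,
\[
\|\widehat W(\zeta)\|\leq C\kappa N e^{-\gamma\sigma}\jb\zeta^{-1-\nu}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\sigma=0$. For $y\neq0$ let $k_y(s)=\widetilde\phi(s)|e^s\omega-y|^{-\gamma}$ and $\vartheta=|\omega-y/|y||\leq2$. We have $|e^s\omega-y|^2=(e^s-|y|)^2+e^s|y|\vartheta^2$. Distinguishing $|y|\geq e^s/2$ from $|y|<e^s/2$, we find
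\[
|e^s\omega-y|\geq c\big(|e^s-|y||+\vartheta\big)\qquad\text{for }|s|\leq2 .
\]
Since $|k_y^{(j)}(s)|\leq C(1+|e^s\omega-y|^{-\gamma-j})$ for $j\leq 2$, it follows that
\[
\|k_y\|_1+\|k_y'\|_1\leq C\vartheta^{-\gamma},\qquad\|k_y''\|_1\leq C\vartheta^{-\gamma-1}.
\]
Thus $\jb\zeta|\widehat k_y|\leq C\vartheta^{-\gamma}$ and $\jb\zeta^2|\widehat k_y|\leq C\vartheta^{-\gamma-1}$. A weighted geometric mean gives $|\widehat k_y(\zeta)|\leq C\vartheta^{-\gamma-\nu}\jb\zeta^{-1-\nu}$. The matrix $|\Psi|^2\mathbf 1-\theta\Psi\Psi^*$ has norm at most $\rho$, so
\[
\|\widehat W(\zeta)\|\leq C\kappa\jb\zeta^{-1-\nu}\int\rd y\,\rho(y)\,\vartheta^{-\gamma-\nu}.
\]
The last integral equals $CN$, because $\rho$ is radial and $\gamma+\nu<2\leq d-1$.
\end{proof}

We now introduce the phase space. The map $\Psi\mapsto u$, $u(s,\omega)=e^{ds/2}\Psi(e^s\omega)$, is unitary onto $L^2(\bR\times S^{d-1})$ and turns $A$ into $-i\partial_s$. We use it to identify the two spaces. With $\phi_\sigma(s)=\phi(s-\sigma)$, the wave packet average (compare \cite{CF}) of a function $f(\sigma,\xi)$ is
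\[
[f]_\Psi=\int\rd\sigma\,\rd\xi\,\rd\omega\;f(\sigma,\xi)\,\big|\widehat{\phi_\sigma u}(\xi,\omega)\big|^2 .
\]
It is monotone in $f$. One should think of $\sigma$ as $\log|x|$ and of $\xi$ as $x\cdot p$. The kinetic energy and the travel time then correspond to
\[
h(\sigma,\xi)=e^{-\alpha\sigma}\jb\xi^\alpha,\qquad\tau(\sigma,\xi)=e^{\alpha\sigma}\jb\xi^{1-\alpha},\qquad\text{with }h\tau=\jb\xi .
\]

\begin{lemma}\label{lm:avg}
For $\Psi\in\cD$,
\[
[1]_\Psi=N,\qquad[\xi]_\Psi=\jb{\Psi,A\Psi},\qquad[\xi^2]_\Psi\leq C\|\Psi\|_{\cD}^2,\qquad[h]_\Psi\leq C_1K .
\]
\end{lemma}

\begin{proof}
The first three statements follow from Plancherel's theorem, $\int\phi^2=1$ and $\int\phi\phi'=0$. By Hardy's inequality,
\[
[e^{-2\sigma}\jb\xi^2]_\Psi\leq C\int\rd s\,\rd\omega\,e^{-2s}\big(|u|^2+|\partial_su|^2\big)\leq C\|\,|p|\Psi\|_2^2 .
\]
Interpolation of weighted $L^2$ spaces between this bound and $[1]_\Psi=\|\Psi\|_2^2$ gives the last statement.
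\end{proof}

One more piece of notation is needed for $\gamma>\alpha$. The Hardy-Littlewood-Sobolev and Sobolev inequalities give $U\leq C\kappa\|\,|p|^{\gamma/4}\Psi\|_2^4$, and hence
\begin{equation}\label{eq:GN}
U\leq C_*\kappa N^{2-\gamma/\alpha}K^{\gamma/\alpha}.
\end{equation}
Let $C_*>0$ be any constant for which this holds on spherically symmetric states. Let $K_*$ be the point where $K\mapsto K-C_*\kappa N^{2-\gamma/\alpha}K^{\gamma/\alpha}$ attains its maximum, which is $E_*=(1-\alpha/\gamma)K_*$.

\begin{theorem}[Blow-up for $\alpha<1$]\label{thm:main}
Assume \eqref{eq:range}, and let $\theta\in\{0,1\}$. Let $\Psi\in H^{\gamma/2}(\bR^3;\mathbb C^J)$ if $d=3$, and in general $\Psi\in H^{\gamma/2}(\bR^d;\mathbb C^J)$, be spherically symmetric.
\begin{itemize}
\item[(i)] If $\cE(\Psi)<0$, then
\begin{equation}\label{eq:life}
T_++T_-\leq C\,\frac{N+\cL^2(\Psi)}{|\cE(\Psi)|}+C\left(\frac{N(\kappa N)^n}{|\cE(\Psi)|}\right)^{1/m}.
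\end{equation}
Here $C,n>0$ depend only on $d,\alpha,\gamma$, and $m=1+n(\gamma/\alpha-1)$.
\item[(ii)] If $\gamma>\alpha$, $\cE(\Psi)<E_*$ and $K(\Psi)>K_*$, then $T_++T_-<\infty$.
\end{itemize}
In both cases $\|\Psi_t\|_{H^{\gamma/2}}\to\infty$ as $t\to T_+$ and as $t\to-T_-$.
\end{theorem}

\noindent{\it Remarks.}
\begin{itemize}
\item Theorem \ref{thm:loc} was proved for arbitrary $d\geq3$, and we use it in this generality, with $\bR^d$ in place of $\bR^3$.
\item For $\gamma=\alpha$, the theorem covers all symmetric data of negative energy in the energy space, and the kinetic energy diverges. Here $m=1$, so the bound is proportional to $1/|\cE|$, as scaling dictates. Bounds on the total lifespan by conserved quantities were obtained for the cubic Schr\"odinger equation in \cite{Yang}.
\item Newtonian gravity ($d=3$, $\gamma=1$) is covered for $1/2<\alpha<1$.
\item Any symmetric state with $U>0$ has negative energy for large $\kappa$. If $\gamma>\alpha$, the same is achieved for every $\kappa$ by a dilation. Condition (ii) is the analogue of the criteria known for $\alpha>1$ \cite{BHL,GZ}.
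\item We make no claim for $d\leq2$, for $\gamma$ outside \eqref{eq:range}, or for local power nonlinearities, which lack the smoothing of Lemma \ref{lm:newton}.
\end{itemize}

\begin{proof}
In Steps 1--3 we assume $\Psi\in\cD$. We write $[f]_t=[f]_{\Psi_t}$, $K_t=K(\Psi_t)$ and $\cL^2=\cL^2(\Psi)$. Put
\[
a=\frac\gamma\alpha-1,\qquad a'=2-\gamma-\nu,\qquad n=\frac1{1-a-a'},\qquad m=1+an .
\]
By \eqref{eq:nu} we have $a\geq0$, $a'>0$ and $a+a'<1$. For $R>0$ define
\begin{equation}\label{eq:B}
\chi_R=\frac{\tau}{R+\tau},\qquad b_R=\xi\chi_R,\qquad B_R=\int\rd\sigma\,\phi_\sigma\,b_R(\sigma,A)\,\phi_\sigma .
\end{equation}
Since $|b_R|\leq|\xi|$, we have $|\jb{\Phi,B_R\Psi}|\leq\|\Phi\|_2[\xi^2]_\Psi^{1/2}$. Thus $B_R$ is symmetric and bounded from $\cD$ to $L^2$, and $\jb{\Psi,B_R\Psi}=[b_R]_\Psi$. Differentiation gives
\begin{equation}\label{eq:db}
\partial_\sigma b_R=\alpha\xi\chi_R(1-\chi_R),\qquad
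\partial_\xi b_R=\chi_R+(1-\alpha)\frac{\xi^2}{\jb\xi^2}\chi_R(1-\chi_R).
\end{equation}
In particular $\xi\,\partial_\sigma b_R\geq0$ and $\chi_R\leq\partial_\xi b_R\leq2\chi_R$. Finally, let
\[
D(t,R)=\Big[\frac{\jb\xi}{R+\tau}\Big]_t,\qquad c_0=\alpha e^{-\alpha}.
\]

\medskip
\noindent{\it Step 1.} For every $\eta>0$ there is $C_\eta$ such that, for all $R>0$,
\begin{equation}\label{eq:step1}
\frac{\rd}{\rd t}[b_R]_t\geq\frac{c_0}2D(t,R)-\eta aK_t-C\,\frac{N+\cL^2}{R}-C_\eta\frac{N(\kappa N)^n}{R^m}.
\end{equation}

The solution is continuous in $\cD$ and $C^1$ in $L^2$, so
\begin{equation}\label{eq:dB}
\frac{\rd}{\rd t}[b_R]_t=2\re\jb{|p|^\alpha\Psi_t,iB_R\Psi_t}-2\re\jb{V_{\Psi_t}\Psi_t,iB_R\Psi_t}.
\end{equation}
By Lemma \ref{lm:kin} below and the conservation of angular momentum (Lemma \ref{lm:L}), the first term is at least
\begin{equation}\label{eq:first}
c_0D(t,R)-C(N+\cL^2)/R .
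\end{equation}

For the second term, let $f=\phi_\sigma u_t(\cdot,\omega)$, and let $W$ be as in Lemma \ref{lm:newton}. Since $\widetilde\phi=1$ on the support of $\phi$,
\[
\re\jb{V_{\Psi_t}\Psi_t,iB_R\Psi_t}=\int\rd\sigma\,\rd\omega\;\re\jb{Wf,\,i\,b_R(\sigma,A)f}_{L^2(\bR)} .
\]
Lemma \ref{lm:newton} and Lemma \ref{lm:comm} below give
\begin{equation}\label{eq:second}
2\big|\re\jb{V_{\Psi_t}\Psi_t,iB_R\Psi_t}\big|\leq C\kappa N\big[e^{-\gamma\sigma}\chi_R\jb\xi^{1-\nu}\big]_t
=C\kappa N\Big[\frac{h^a\jb\xi^{a'}}{R+\tau}\Big]_t .
\end{equation}
The equality holds because $e^{-\gamma\sigma}\tau\jb\xi^{1-\nu}=e^{(\alpha-\gamma)\sigma}\jb\xi^{2-\alpha-\nu}=h^a\jb\xi^{a'}$.

Since $a+a'+1/n=1$, Young's inequality yields, for every $\varepsilon>0$,
\[
C\kappa N h^a\jb\xi^{a'}\leq\varepsilon aRh+\varepsilon\jb\xi+C_\varepsilon(\kappa NR^{-a})^n .
\]
We divide by $R+\tau\geq R$ and use Lemma \ref{lm:avg}. This bounds \eqref{eq:second} by
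\[
\varepsilon aC_1K_t+\varepsilon D(t,R)+C_\varepsilon N(\kappa N)^nR^{-m}.
\]
With $\varepsilon=\min\{c_0/2,\eta/C_1\}$, \eqref{eq:dB} and \eqref{eq:first} imply \eqref{eq:step1}.

\medskip
\noindent{\it Step 2.} There are $e_0,\eta>0$ such that, on the whole lifespan,
\begin{equation}\label{eq:step2}
\frac{\rd}{\rd t}[\xi]_t\leq-e_0-\eta aK_t .
\end{equation}

Applying \eqref{eq:chain} to the curve $\lambda\mapsto e^{i\lambda A}\Psi_t$, we obtain the virial identity
\[
\begin{split}
\frac{\rd}{\rd t}\jb{\Psi_t,A\Psi_t}&=2\re\jb{(|p|^\alpha-V_{\Psi_t})\Psi_t,iA\Psi_t}\\
&=\frac{\rd}{\rd\lambda}\Big|_{\lambda=0}\big(e^{\alpha\lambda}K_t-e^{\gamma\lambda}U(\Psi_t)\big)=\gamma\cE-\alpha aK_t .
\end{split}
\]
In case (i) this is \eqref{eq:step2} with $e_0=\gamma|\cE|$ and $\eta=\alpha$.

In case (ii), \eqref{eq:GN} and $\cE<E_*$ exclude $K_t=K_*$. By continuity, $K_t>K_*$ for all $t$. Since $\gamma E_*=\alpha aK_*$, for $0<\eta\leq\alpha$ we get
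\[
\gamma\cE-\alpha aK_t\leq-\gamma(E_*-\cE)+\eta aK_*-\eta aK_t .
\]
So we may take $e_0=\gamma(E_*-\cE)/2$ and $\eta=\min\{\alpha,e_0/(aK_*)\}$.

\medskip
\noindent{\it Step 3.} Every compact interval $I=[t_1,t_2]\subset(-T_-,T_+)$ satisfies
\begin{equation}\label{eq:step3}
|I|\leq C\,\frac{N+\cL^2}{e_0}+C_\eta\Big(\frac{N(\kappa N)^n}{e_0}\Big)^{1/m}.
\end{equation}

Consider the localized virial
\[
y(t,R)=[\xi]_t-[b_R]_t=\Big[\frac{R\,\xi}{R+\tau}\Big]_t .
\]
It is a $C^1$ function of $t$ and $R>0$, with $\partial_Ry=[\tau\xi/(R+\tau)^2]_t$. Hence
\begin{equation}\label{eq:yD}
|y|\leq RD,\qquad|\partial_Ry|\leq D .
\end{equation}
Subtracting \eqref{eq:step1} from \eqref{eq:step2} cancels the kinetic energy:
\[
\partial_ty\leq-e_0-\frac{c_0}2D+C\,\frac{N+\cL^2}R+C_\eta\frac{N(\kappa N)^n}{R^m}.
\]
Let $R(t)=\delta\min\{t-t_1,t_2-t\}$ with $\delta=c_0/(2m+2)$, and put $Y(t)=R(t)^m\,y(t,R(t))$. By \eqref{eq:yD}, in the interior of $I$ and away from its midpoint,
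\[
\begin{split}
Y'&\leq R^m\big(\partial_ty+(m+1)\delta D\big)\\
&\leq-e_0R^m+C(N+\cL^2)R^{m-1}+C_\eta N(\kappa N)^n .
\end{split}
\]
The function $Y$ is continuous. It tends to zero at $t_1$ and $t_2$, because $|y|\leq[\,|\xi|\,]_t$ is bounded on $I$. Integration over $I$ gives
\[
e_0|I|^{m+1}\leq C(N+\cL^2)|I|^m+C_\eta N(\kappa N)^n|I| ,
\]
which implies \eqref{eq:step3}.

\medskip
\noindent{\it Step 4. Removal of the regularity assumption.} For general $\Psi$, let $\Psi^{(k)}=e^{-x^2/k}e^{\Delta/k}\Psi$. These functions lie in $\cD$ and converge to $\Psi$ in $H^{\gamma/2}$. The regularizing operator is a contraction that commutes with rotations. Therefore $\Psi^{(k)}$ is spherically symmetric, and neither $N$ nor $\cL^2$ increases.

For large $k$, $\Psi^{(k)}$ satisfies the same hypothesis, (i) or (ii), as $\Psi$, and its numbers $e_0,\eta$ from Step 2 converge to those of $\Psi$. By Theorem \ref{thm:loc}, any compact interval $I\subset(-T_-,T_+)$ is eventually contained in the lifespan of $\Psi^{(k)}$. Since \eqref{eq:step3} does not involve the norm in $\cD$, we can let $k\to\infty$ and obtain a bound on $|I|$ that is independent of $I$. In case (i) this bound is \eqref{eq:life}. The divergence of the norm follows from Theorem \ref{thm:loc}.
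\end{proof}

Two commutator estimates were used in Step 1 and remain to be proved. In the first, we replace $|p|^\alpha$ by a one-dimensional operator that is the same in all angular momentum sectors. The price of this replacement is $L^2$.

\begin{lemma}\label{lm:kin}
Let $B_R$ be given by \eqref{eq:B}. For all $R>0$ and $\Psi\in\cD$,
\[
2\re\jb{|p|^\alpha\Psi,iB_R\Psi}\geq\alpha e^{-\alpha}\Big[\frac{\jb\xi}{R+\tau}\Big]_\Psi-\frac CR\big(\|\Psi\|_2^2+\cL^2(\Psi)\big).
\]
\end{lemma}

The proof uses the following facts from \cite[Section 18.1]{Ho}. Let $S^k$ be the class of smooth functions on $\bR^2$ with $|\partial_s^i\partial_\xi^jq|\leq C_{ij}\jb\xi^{k-j}$, quantized as $q(s,-i\partial_s)$.
\begin{itemize}
\item[(a)] If $q_1\in S^{k}$ and $q_2\in S^{l}$, the product of the operators has symbol $q_1q_2-i\partial_\xi q_1\partial_sq_2$ modulo $S^{k+l-2}$. The adjoint of the first has symbol $\overline q_1-i\partial_s\partial_\xi\overline q_1$ modulo $S^{k-2}$. The remainders are uniform for bounded sets of symbols.
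\item[(b)] Symbols in $S^0$ give bounded operators on $L^2(\bR)$.
\item[(c)] If $0\leq q\in S^1$, then $\re\jb{u,q(s,-i\partial_s)u}\geq-C_q\|u\|_2^2$ (the sharp G\aa rding inequality).
\end{itemize}

\begin{proof}
The dilation $s\mapsto s+\alpha^{-1}\log R$ reduces the claim to $R=1$, and we drop the index $R$. All terms are additive over the components of $\Psi$ and over an orthonormal basis of spherical harmonics. So let $\Psi=|x|^{-d/2}u(\log|x|)Y_\ell(x/|x|)$, with $Y_\ell$ normalized and of degree $\ell$. On this sector $L^2=\ell(\ell+d-2)\geq\ell^2$. By Hardy's inequality, the norm of $\cD$ is equivalent there to $\|(1+e^{-s})(|u|+|u'|)\|_2$. By density we may therefore assume $u\in C_c^\infty(\bR)$, in which case also $Bu\in C_c^\infty(\bR)$.

The operator $|p|^\alpha|x|^\alpha$ commutes with dilations and rotations. By its classical Mellin diagonalization \cite{He,Ya}, it acts in our sector as $\mu_\ell(A)$, where
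\[
\mu_\ell(\xi)=F\Big(k+\frac\alpha2+i\xi\Big)F\Big(k-\frac\alpha2-i\xi\Big),\qquad
F(z)=2^{\alpha/2}\frac{\Gamma(\frac{z+1}2+\frac\alpha4)}{\Gamma(\frac{z+1}2-\frac\alpha4)},
\]
and $k=\ell+d/2-1\geq1/2$. Stirling's formula gives $F(z)=z^{\alpha/2}(1+O(|z|^{-2}))$ for $\re z\geq(1-\alpha)/2$. Thus, uniformly in $\ell$,
\[
\mu_\ell(\xi)=\jb\xi^\alpha(1+v)^{\alpha/2}\big(1+O(\jb\xi^{-2})\big),\qquad v=\frac{k^2-1-\alpha^2/4-i\alpha\xi}{\jb\xi^2}.
\]
Here $\re(1+v)>0$, and
\[
\big|(1+v)^{\alpha/2}-1-\tfrac\alpha2v\big|\leq C\min\{|v|,|v|^2\}\leq Ck^2\jb\xi^{-2}.
\]
With $\lambda(\xi)=\jb\xi^\alpha$, we conclude that
\begin{equation}\label{eq:mu}
\Big|\mu_\ell-\lambda+\frac{i\alpha}2\lambda'\Big|\leq C(1+\ell^2)\jb\xi^{\alpha-2}.
\end{equation}

Now $|p|^\alpha Bu=\mu_\ell(A)Gu$, where
\[
G=e^{-\alpha s}B=\int\rd\sigma\,\big(e^{-\alpha(s-\sigma)}\phi_\sigma\big)\,\big(e^{-\alpha\sigma}b(\sigma,A)\big)\,\phi_\sigma .
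\]
The functions $e^{-\alpha\sigma}b=\xi\jb\xi^{1-\alpha}/(1+\tau)$ are bounded in $S^{2-\alpha}$, uniformly in $\sigma$. The symbol of the integrand vanishes for $|s-\sigma|>1$. We can therefore apply (a) and integrate over $\sigma$. With $\beta(s,\xi)=\int\rd\sigma\,\phi(s-\sigma)^2b(\sigma,\xi)$, we find that $G$ has a symbol in $S^{2-\alpha}$ equal to
\[
e^{-\alpha s}\Big(\beta-\frac i2\partial_s\partial_\xi\beta\Big)\quad\text{modulo }S^{-\alpha}.
\]
In particular $\jb A^{\alpha-2}G$ is bounded. Let $P=(\lambda-\frac{i\alpha}2\lambda')(A)\,G$, which does not depend on $\ell$. By \eqref{eq:mu},
\begin{equation}\label{eq:P}
2\re\jb{|p|^\alpha\Psi,iB\Psi}\geq\jb{u,i(P-P^*)u}-C(1+\ell^2)\|u\|_2^2 .
\end{equation}

By (a), the symbol $q\in S^2$ of $P$ is, modulo $S^0$,
\[
e^{-\alpha s}\lambda\beta+ie^{-\alpha s}\Big(\frac\alpha2\lambda'\beta-\frac12\lambda\,\partial_s\partial_\xi\beta-\lambda'\partial_s\beta\Big).
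\]
Hence the symbol of $i(P-P^*)$ is, modulo $S^0$,
\[
-2\im q-\partial_s\partial_\xi\re q\equiv e^{-\alpha s}\big(\lambda'\partial_s\beta+\alpha\lambda\,\partial_\xi\beta\big)=:q_1\in S^1 .
\]
By \eqref{eq:db}, $\lambda'\partial_\sigma b\geq0$ and $e^{-\alpha\sigma}\lambda\,\partial_\xi b\geq h\chi=\jb\xi/(1+\tau)$. Also $e^{-\alpha s}\geq e^{-\alpha}e^{-\alpha\sigma}$ when $|s-\sigma|\leq1$. It follows that
\[
q_1\geq\alpha e^{-\alpha}q_2,\qquad q_2(s,\xi)=\int\rd\sigma\,\phi(s-\sigma)^2\frac{\jb\xi}{1+\tau(\sigma,\xi)}\in S^1 .
\]
By (a) and (b), $\jb{u,q_2(s,A)u}$ differs from $[\jb\xi/(1+\tau)]_\Psi$ by at most $C\|u\|_2^2$. We apply (c) to $q_1-\alpha e^{-\alpha}q_2$ and insert the result in \eqref{eq:P}.
\end{proof}

The last lemma turns the smoothness of the potential along rays into a gain of $\nu$ derivatives in the commutator.

\begin{lemma}\label{lm:comm}
Let $W$ be a Hermitian matrix-valued function on $\bR$ with $\|\widehat W(\zeta)\|\leq\jb\zeta^{-1-\nu}$. For all $\sigma\in\bR$, $R>0$ and $f\in H^1(\bR;\mathbb C^J)$,
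\[
\big|\re\jb{Wf,\,i\,b_R(\sigma,A)f}\big|\leq C\int\rd\xi\,\chi_R(\sigma,\xi)\jb\xi^{1-\nu}|\widehat f(\xi)|^2 .
\]
\end{lemma}

\begin{proof}
We suppress $\sigma$ and $R$. Since $W$ is Hermitian, the left side is half the modulus of the expectation of $[W,b(A)]$. It is thus bounded by
\[
C\int_{|\xi'|\leq|\xi|}\rd\xi\,\rd\xi'\,\frac{|b(\xi)-b(\xi')|}{\jb{\xi-\xi'}^{1+\nu}}\,|\widehat f(\xi)|\,|\widehat f(\xi')| .
\]
In this region put $r=\jb\xi/\jb{\xi'}\geq1$. The function $\chi$ increases with $|\xi|$, so \eqref{eq:db} gives $|b(\xi)-b(\xi')|\leq2\chi(\xi)|\xi-\xi'|$. Moreover $\chi(\xi)\leq r^{1-\alpha}\chi(\xi')$.

Since $\nu>1-\alpha$, we can choose $q$ with $2-\alpha-\nu<q<1$. Using $2|\widehat f(\xi)||\widehat f(\xi')|\leq r^q|\widehat f(\xi)|^2+r^{-q}|\widehat f(\xi')|^2$, we bound the integrand by
\[
\jb{\xi-\xi'}^{-\nu}\Big(r^q\chi(\xi)|\widehat f(\xi)|^2+r^{1-\alpha-q}\chi(\xi')|\widehat f(\xi')|^2\Big).
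\]
The claim now follows from
\[
\int_{|\xi'|\leq|\xi|}\rd\xi'\,\frac{r^q}{\jb{\xi-\xi'}^{\nu}}\leq C\jb\xi^{1-\nu},\qquad
\int_{|\xi|\geq|\xi'|}\rd\xi\,\frac{r^{1-\alpha-q}}{\jb{\xi-\xi'}^{\nu}}\leq C\jb{\xi'}^{1-\nu}.
\]
For the first bound, split at $|\xi'|=|\xi|/2$ and use $q<1$ and $\nu<1$. For the second, split at $|\xi|=2\jb{\xi'}$ and use $q+\alpha-1>1-\nu>0$.
\end{proof}

\end{document}
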